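\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\mvis}{m_\text{vis}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Optimal measurement of the CP phase in the $h\tau\tau$ coupling\\ with unobserved neutrinos at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CP phase $\Delta$ of the $h\tau\tau$ coupling can be measured in the decay mode $\tau^\pm\to\pi^\pm\pi^0\nu$, but the neutrinos escape. Existing analyses approximate their momenta or learn them from simulation. We integrate them out analytically, at leading power in $m_\tau/m_h$, and obtain the likelihood with and without impact parameters. For the case without, we prove that the collinear approximation gives the best possible angle $\Theta$, up to a shift by $\pi$ for soft $\rho$ mesons. However, the angle alone is not optimal. A simple event weight multiplies the effective luminosity by at least $1.29$, for any level of Drell--Yan background and any realistic missing energy resolution. At constant purity and without cuts, the full likelihood gains a factor between $2.5$ and $3.2$ over $\Theta$, and at least $2.2$ over the current CMS prescription. For hard $\rho$ mesons both gains are about $1.3$. For a narrow $Z$, an analysis that ignores the missing energy retains more information than $\Theta$ has with no background at all. All results are analytic and assume well measured pions.
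\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}
In the Standard Model (SM) the Yukawa couplings of the Higgs boson conserve CP, so a phase $\Delta$ in the $h\tau\tau$ coupling would signal new physics. ATLAS finds $\Delta=9^\circ\pm16^\circ$~\cite{ATLAS}. CMS finds $7^\circ\pm16^\circ$, with an expected precision of $14^\circ$ that is the best to date~\cite{CMS}. Since these measurements are limited by statistics, it matters how much information on $\Delta$ an event contains and how it can be extracted.

For the largest decay mode, $\tau^\pm\to\rho^\pm\nu\to\pi^\pm\pi^0\nu$, Ref.~\cite{Harnik} introduced an angle $\Theta$ distributed as $1-\alpha\cos(\Theta-2\Delta)$. Askew, Jaiswal, Okui, Prosper and Sato~\cite{Askew} studied it under LHC conditions and reached two conclusions. First, they argued, but could not prove, that no assignment of neutrino momenta does better than the collinear approximation~\cite{Ellis}. Second, they found that the resolution of the missing transverse energy (MET) lets in so much $Z\to\tau\tau$ background that about $1000\,\text{fb}^{-1}$ separates $\Delta=0^\circ$ from $90^\circ$ at no more than 95\% confidence level.

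In this paper we revisit both conclusions by computing the distribution of the visible particles. The central result, Eq.~(\ref{e.T}), is a closed form for the transverse spin analyzer of a boosted $\tau$ whose neutrino direction is unobserved. It allows us to prove the conjecture of Ref.~\cite{Askew} and to find where it fails. It also yields an analysis that is better than any fit to an angle alone, a floor on the sensitivity that is independent of the MET resolution, and ceilings that no algorithm can exceed.

In the collinear approximation $\Theta$ reduces to the acoplanarity of the $\rho$ decay planes~\cite{Bower,Berge15}, which both experiments use. CMS also cuts on the pion energy asymmetries, and ATLAS sorts events by them. Neutrino reconstruction from impact parameters was developed in Refs.~\cite{HMM,ChenWu}, and neural networks were applied in Refs.~\cite{ML1,ML2}. The most advanced method we know of, {\tt TauPolaris}~\cite{Polaris}, learns the conditional density of the neutrino momenta with a normalizing flow and reports a 36\% gain in sensitivity in a detector simulation. These studies are numerical and cannot establish optimality. Ref.~\cite{Ai} determines which spin correlations remain identifiable without the neutrinos in the $\pi\pi$ channel, and leaves the $\rho$ mode to numerical treatment.

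We borrow several ideas. Averaging over the unseen $\tau$ direction is standard in measurements of the longitudinal polarization~\cite{HMZ,Rouge,KM}. Weighting events by their analyzing power is the method of optimal observables~\cite{AS,Davier}, and a per-event sensitivity to $\Delta$ was used for $e^+e^-$ colliders in Ref.~\cite{JW}. The light-cone expansion follows Ref.~\cite{Askew}. To our knowledge, Eq.~(\ref{e.T}) and the bounds of Section~\ref{s.results} are new. We have performed no simulation, and our numbers are evaluations of the formulas given below.

Section~\ref{s.theory} derives the spin analyzer. Section~\ref{s.detector} states the detector model and gives the likelihood. Section~\ref{s.results} derives the gains and the ceilings, and Section~\ref{s.conc} concludes.

\section{Theory}
\label{s.theory}

\subsection{The CP phase $\Delta$ and the polarimeters}
The coupling is
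\begin{equation}
\mathcal L=-\frac{y_\tau}{\sqrt2}\,h\,\bar\tau(\cos\Delta+i\gamma_5\sin\Delta)\tau ,
\end{equation}
and both taus, labeled $1$ and $2$, decay to $\pi^\pm\pi^0\nu$. We neglect the pion mass difference and take the pion pair to be in a $P$ wave. The decay of a polarized $\tau$ is then governed by~\cite{Tsai,Tauola}
\begin{equation}
H^\mu=2(q\cdot p_\nu)\,q^\mu-q^2p_\nu^\mu,\qquad q=p_{\pi^\pm}-p_{\pi^0}.
\end{equation}
The unpolarized rate is $w\propto H\cdot p_\tau$. The polarimeter is the unit vector with components
\begin{equation}
h^a=-m_\tau\,\frac{H\cdot e_a}{H\cdot p_\tau},
\label{e.hdef}
\end{equation}
where $e_a$ are the spatial axes of the $\tau$ rest frame. We use this definition for both charges.

We measure each $h^z$ along the flight direction of its own $\tau$ in the Higgs frame, and write the transverse part as a complex number $h^\perp$ in a plane common to both taus. Up to corrections of order $m_\tau^2/m_h^2$, the known spin correlation~\cite{Kramer} reads
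\begin{equation}
\dd\Gamma\propto w_1w_2\Big[1-h_1^zh_2^z-\mathrm{Re}\big(e^{-2i\Delta}h_1^\perp h_2^{\perp*}\big)\Big].
\label{e.corr}
\end{equation}
The sign in the exponent fixes the sense in which azimuths are counted.

\subsection{The boosted $\tau^\pm$ limit}
We work at leading power in $\lambda=m_\tau/m_h$. Consider one $\tau$. Start in the $\rho^+\rho^-$ rest frame, with its $\rho$ moving along $\hat z$, and boost along $\hat z$ to the rest frame of that $\rho$. The other $\tau$ moves along the null vector $n=(1,-\hat z)$. The helicity axes are therefore
\begin{equation}
e_z=\frac{p_\tau}{m_\tau}-\frac{m_\tau\,n}{p_\tau\cdot n},\qquad
e_a=(0,\hat a)+\frac{p_\tau^a}{p_\tau\cdot n}\,n
\label{e.axes}
\end{equation}
for $a=x,y$. Let $m$ be the mass of the pion pair, and define
\begin{equation}
r=\frac{m^2}{m_\tau^2},\qquad \epsilon=\frac{r}{1-r},\qquad x=\frac{p_\rho\cdot n}{p_\tau\cdot n}.
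\end{equation}
At leading power $x$ is the energy fraction of the $\rho$ in the laboratory. The visible mass of the signal obeys $\mvis^2=x_1x_2m_h^2$.

Let the charged pion have direction $\hat q$, with polar angle $\theta$ and azimuth $\phi$, and write $c=\cos\theta$ and $s=\sin\theta$. The measured energy asymmetry is
\begin{equation}
y=\frac{E_{\pi^\pm}-E_{\pi^0}}{E_{\pi^\pm}+E_{\pi^0}}=\beta c,\qquad \beta^2=1-\frac{4m_\pi^2}{m^2}.
\end{equation}
The neutrino has energy $E_\nu=m/2\epsilon$ and direction $\hat\nu$, with polar angle $\psi$ and azimuth $\phi+\chi$. From $x=m/[m+E_\nu(1+\cos\psi)]$ we get
\begin{equation}
1+\cos\psi=\frac{2\epsilon(1-x)}{x},\qquad 1-\cos\psi=\frac{2(x-r)}{(1-r)x}.
\label{e.psi}
\end{equation}
Two-body phase space is uniform in $x\in[r,1]$, $c$, $\phi$ and $\chi$.

Since $q$ has no time component in this frame, $H\propto(1,\hat\nu-2u\hat q)$, where
\begin{equation}
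u=\hat q\cdot\hat\nu=s\sin\psi\cos\chi+c\cos\psi .
\end{equation}
With $p_\tau=(m+E_\nu,E_\nu\hat\nu)$, this gives $H\cdot p_\tau\propto m+2E_\nu u^2=(m_\tau^2/m)\,w$, where
\begin{equation}
w=r+(1-r)u^2 .
\end{equation}
Inserting Eq.~(\ref{e.axes}) into Eq.~(\ref{e.hdef}), we find
\begin{align}
wh^z&=x(1+\cos\psi-2uc)-w,\label{e.hz}\\
\frac{wh^\perp}{\sqrt r\,e^{i\phi}}&=\sin\psi\,e^{i\chi}-2us\nonumber\\
&\quad-(1+\cos\psi-2uc)\frac{(1-x)\sin\psi}{1+\cos\psi}\,e^{i\chi}.
\end{align}
By Eq.~(\ref{e.psi}), the second line simplifies to
\begin{equation}
wh^\perp=2e^{i\phi}\big[b\,(\epsilon+uc)\,e^{i\chi}-\sqrt r\,us\big],
\label{e.hperp}
\end{equation}
with $b=\sqrt{(1-x)(x-r)}$.

\subsection{Integrating out the neutrinos}
Brackets with a subscript denote uniform averages. Let $w_0=(1+2r)/3$ be the mean of $w$, and define
\begin{equation}
(U,L,T)=\frac1{w_0}\big\langle(w,\;wh^z,\;wh^\perp)\big\rangle_\chi .
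\label{e.ULT}
\end{equation}
The addition theorem for the Legendre polynomial $P_2$ gives
\begin{equation}
U=1+\omega P_2(c),\qquad \omega=\gamma P_2(\cos\psi),
\label{e.U}
\end{equation}
with $\gamma=2(1-r)/(1+2r)$. By Eq.~(\ref{e.hz}), $L$ is also linear in $P_2(c)$, and
\begin{equation}
\av{L}_c=\frac{1-2r}{1+2r}\;\frac{2x-1-r}{1-r},
\label{e.L}
\end{equation}
which is the familiar longitudinal analyzing power~\cite{HMZ}.

For the transverse part we use $\av u_\chi=c\cos\psi$, $\av{ue^{i\chi}}_\chi=\frac12s\sin\psi$ and $b\sin\psi=\sqrt r(1-x)(1-\cos\psi)$. Equation~(\ref{e.hperp}) then gives
\begin{equation*}
\av{wh^\perp}_\chi=\sqrt r\,sc\,e^{i\phi}\big[(1-x)(1-\cos\psi)-2\cos\psi\big].
\end{equation*}
Eliminating $\psi$, we arrive at
\begin{equation}
\begin{split}
T&=3\,G(x)\,sc\,e^{i\phi},\\
G(x)&=\frac{2\sqrt r}{1+2r}\left[1+\frac{(1-x)(x-3r)}{(1-r)\,x}\right].
\end{split}
\label{e.T}
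\end{equation}
The dependence on $x$ has separated from the dependence on the pion angles. The function $G$ is concave, and the square bracket equals $-1$ at $x=r$ and $+1$ at $x=3r$ and $x=1$. Its only zero in $[r,1]$ is
\begin{equation}
x_0=1+r-\sqrt{1-r+r^2}.
\end{equation}
For numerical values we set $m$ to the $\rho$ mass, so that $r=0.19$, $\beta=0.935$ and $x_0=0.27$.

\section{Detector Model}
\label{s.detector}

\subsection{Pions and missing energy}
Let $Y$ stand for the two $\rho$ four-momenta, the MET and the rest of the event. We make three assumptions.
\begin{enumerate}
\item The pion momenta are measured precisely. Ref.~\cite{Askew} found that their resolution reduces $\alpha$ by about 4\%.
\item The MET response is smooth on the scale $E_\nu\simeq1.65\GeV$, which bounds the neutrino momentum transverse to its $\rho$. The response is otherwise arbitrary.
\item The event selection depends only on $Y$, and the background is $Z/\gamma^*\to\tau\tau$ with any normalization and any mass spectrum.
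\end{enumerate}
Changing $\chi$ moves the $\tau$ direction by $\mathcal O(\lambda)$ and the MET by at most $2E_\nu$. At leading power, therefore, $Y$ depends on the decay angles only through $x_1$ and $x_2$.

Let $\mathcal P(x_1,x_2,Y)$ be the density that the selected signal would have without spin correlations. It contains the production process and the MET response. By Eqs.~(\ref{e.corr}) and (\ref{e.ULT}), the signal density with respect to $\dd Y\prod_i\dd c_i\dd\phi_i/4\pi$ is
\begin{equation}
\int\!\dd x_1\dd x_2\,\mathcal P\Big[U_1U_2-L_1L_2-\mathrm{Re}\big(e^{-2i\Delta}T_1T_2^*\big)\Big].
\label{e.like}
\end{equation}

A vector boson produces taus of opposite helicity. The background therefore contains products of the $U_i$ and $L_i$, together with a term in $T_1T_2$ that depends on the azimuths only through $\phi_1+\phi_2$~\cite{Berge14}. Let $\Phi=\phi_1-\phi_2$. After averaging over $\phi_1+\phi_2$, the sum of signal and background has the density
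\begin{equation}
\varrho(Y)\big[W-9\mu(Y)\,s_1c_1s_2c_2\cos(\Phi-2\Delta)\big],
\label{e.master}
\end{equation}
where $\varrho$ is the total event density in $Y$ and
\begin{align}
\varrho\mu&=\int\!\dd x_1\dd x_2\,\mathcal P\,G(x_1)G(x_2),\label{e.mu}\\
W&=1+\omega_1P_2(c_1)+\omega_2P_2(c_2)+\omega_{12}P_2(c_1)P_2(c_2).\nonumber
\end{align}
The three coefficients in $W$ depend on $Y$, and we shall not need their values. Because $Y$ includes the masses of the pion pairs, Eq.~(\ref{e.master}) holds for any $\rho$ line shape.

\subsection{Impact parameters}
The impact parameter of the charged pion does depend on $\chi$. It equals the $\tau$ flight length times the small angle between the $\tau$ and the track. We express it in units of the $\tau$ decay length, $87\,\mu$m, as a complex number with the real axis at azimuth $\phi$. The boost factors cancel, and the true value is $\zeta v$, where
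\begin{equation}
v=\frac1x\left[b\,e^{i\chi}-\frac{\sqrt r\,\beta s}{1+\beta c}\right]
\label{e.v}
\end{equation}
and the scaled proper time $\zeta$ has density $e^{-\zeta}$.

Suppose the measured value $d$ has Gaussian errors of covariance $V$, independent for the two tracks. Treating $d$ and $v$ as real two-vectors and integrating over $\zeta$ gives the density
\begin{equation}
\Lambda=\frac{e^{-d^TV^{-1}d/2}}{2\pi\sqrt{\det V}}\sqrt{\frac{\pi}{2a_2}}\;e^{a_1^2/2a_2}\,\mathrm{erfc}\Big(\frac{a_1}{\sqrt{2a_2}}\Big),
\label{e.Lambda}
\end{equation}
with $a_1=1-v^TV^{-1}d$ and $a_2=v^TV^{-1}v$. Equation~(\ref{e.like}) remains valid once $\Lambda$ is inserted in the average~(\ref{e.ULT}). The likelihood of pions, MET and impact parameters thus requires only one angular integral per $\tau$ at each $x$. By the Neyman--Pearson lemma, no algorithm with these inputs separates two values of $\Delta$ better within this model. Impact parameters are not used below unless we say so.

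\section{Results}
\label{s.results}

\subsection{The measure of reach}
With all other variables fixed, $\Phi$ is distributed as $1-A\cos(\Phi-2\Delta)$ for some local amplitude $A$. Averaging $4A^2\sin^2\Phi/(1-A\cos\Phi)$ over $\Phi$ gives the Fisher information on $\Delta$,
\begin{equation}
F=4\int\!\dd N\,J(A),\qquad J(A)=1-\sqrt{1-A^2},
\label{e.F}
\end{equation}
where $\dd N$ counts events. The asymptotic error on $\Delta$ is $F^{-1/2}$.

The same number controls the statistic $t$ of Ref.~\cite{Askew}, which is twice the log likelihood ratio of $\Delta$ to the SM. The first harmonic of $\ln(1-A\cos\Phi)$ is $-(2J/A)\cos\Phi$, and no other harmonic contributes to the mean of $t$. If $\Delta$ is the true phase, this mean is exactly $F\sin^2\Delta$. Since $F$ is proportional to the luminosity, a ratio of two values of $F$ is a ratio of effective luminosities.

\subsection{The best angle}
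In the collinear approximation, $\Theta$ is the angle between the transverse parts of $(q_i\cdot p_{\tau i})\,q_i$~\cite{Harnik,Askew}, and $q_i\cdot p_{\tau i}\propto-c_i$. Hence
\begin{equation}
e^{i\Theta}=\mathrm{sgn}(c_1c_2)\,e^{i\Phi}.
\end{equation}

Now let $\hat\Theta$ be any angle computed from the data, by any treatment of the neutrinos. Suppose that the $N$ events in some region of $Y$ are distributed as $1-\alpha\cos(\hat\Theta-2\Delta)$ with $\alpha\ge0$. The coefficient of $e^{2i\Delta}$ in the expected sum of $e^{i\hat\Theta}$ is then $-N\alpha/2$. Computing the same coefficient from Eq.~(\ref{e.like}), and using $\av{|sc|}_c=1/3$, we obtain
\begin{equation}
\begin{split}
N\alpha&=9\int\!\dd Y\varrho\mu\,\big\langle s_1c_1s_2c_2\,e^{i(\hat\Theta-\Phi)}\big\rangle_{c_i,\phi_i}\\
&\le\int\!\dd Y\varrho\,|\mu| .
\end{split}
\label{e.best}
\end{equation}
Equality holds if and only if $\hat\Theta=\Theta$ where $\mu>0$ and $\hat\Theta=\Theta+\pi$ where $\mu<0$.

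This settles the question raised in Ref.~\cite{Askew}. The collinear approximation gives the best angle modulo $\pi$. It is exactly the best angle when both $x_i>x_0$, which is guaranteed for $\mvis>\sqrt{x_0}\,m_h=65\GeV$. It is wrong by $\pi$ when one $\rho$ is known to lie below $x_0$ and the other above.

As a check, the amplitude of the signal without cuts is $\alpha=\av G_x^2$, where
\begin{equation}
\av G_x=\frac{3\sqrt r\,(1-r^2+2r\ln r)}{(1+2r)(1-r)^2}.
\end{equation}
This gives $\alpha=0.231$, within 3\% of the parton-level Monte Carlo value $0.225$ of Ref.~\cite{Askew}.

\subsection{A gain that holds for any background}
Consider any analysis that fits such an angle in categories of $Y$, for example in bins of a classifier. Since $J$ is convex and increases with $|A|$, Eq.~(\ref{e.best}) gives
\begin{equation}
F_\text{angle}\le4\int\!\dd Y\varrho\,J(\mu).
\label{e.Fangle}
\end{equation}

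To do better, we introduce the weight
\begin{equation}
f=s_1^2c_1\,s_2^2c_2 ,
\label{e.f}
\end{equation}
which is computed from the pion energy asymmetries. The averages we need are
\begin{equation}
\av{s^3c^2}_c=\frac{\pi}{32},\quad \av{s^4c^2}_c=\frac{8}{105},\quad \av{s^4c^4}_c=\frac{8}{315}.
\end{equation}
The last two imply $\av{s^4c^2P_2(c)}_c=0$, which is the reason for this choice of $f$. The unknown coefficients in $W$ drop out, leaving $\av{Wf^2}_{c_i}=(8/105)^2$ for every $Y$.

The local amplitude in Eq.~(\ref{e.master}) is $A=9\mu s_1c_1s_2c_2/W$. By the Cauchy--Schwarz inequality,
\begin{equation}
\av{WA^2}_{c_i}\ge\frac{\av{WAf}_{c_i}^2}{\av{Wf^2}_{c_i}}=\eta^2\mu^2,\qquad \eta=\frac{945\pi^2}{8192}.
\label{e.CS}
\end{equation}
As a function of $A^2$, $J$ is convex and vanishes at zero. Since $\av W_{c_i}=1$ and $\eta>1$, it follows that
\begin{equation}
\av{WJ(A)}_{c_i}\ge J(\eta\mu)\ge\eta^2J(\mu).
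\label{e.Jensen}
\end{equation}
Integrating over $Y$ and comparing with Eq.~(\ref{e.Fangle}), we conclude that
\begin{equation}
F\ge\eta^2F_\text{angle},\qquad \eta^2=1.296 .
\label{e.gain}
\end{equation}

The argument is unchanged if $A$ is replaced by its mean at fixed $f$. The gain is therefore achieved by fitting $\Theta$ in fine bins of $|f|$ and $Y$. Keeping $\phi_1+\phi_2$, which we have discarded, can only add information. Equation~(\ref{e.gain}) holds for every production mode, purity and MET resolution allowed by Section~\ref{s.detector}.

\subsection{Comparison of methods}
To compare specific methods we adopt a benchmark of constant, low purity. The background is taken to be $K\gg1$ times the signal density without spin correlations, which contains $S$ events. Then $J\to A^2/2$ and
\begin{equation}
F=\frac{2S}{K}\,Q^2,
\end{equation}
where $Q$ is the mean square analyzing power of one $\tau$. Table~\ref{t.gain} gives the results for all $x$, and for $x>3r=0.57$, which mimics high thresholds on the $\rho$ momenta.

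All averages over $x$ below are integrals of Laurent polynomials. For the full range, $\av{xG}_x=4\sqrt r(1-r)/[3(1+2r)]$ and
\begin{equation}
\av{G^2}_x=\frac{4r\big[(1-r)(7+58r+7r^2)+36r(1+r)\ln r\big]}{3(1+2r)^2(1-r)^3}.
\end{equation}
Numerically, $(\av G_x^2,\av{G^2}_x,\av\omega_x)$ equals $(0.2311,0.3212,0.2768)$ for all $x$, and $(0.4393,0.4395,0.7205)$ for $x>3r$.

\begin{table}
\begin{tabular}{|l|c|c|}
\hline\hline
Method & all $x$ & $x>3r$\\
\hline\hline
$\Theta$ alone~\cite{Askew} & 1 & 1\\
$\Theta$ with $|y_i|>0.2$~\cite{CMS} & 1.14 & 1.02\\
Best angle, $x_i$ known & 1.54 & 1\\
Best use of $\Theta$, $y_1$, $y_2$ & 1.36 & 1.32\\
\hline
$\Theta$, $|f|$ and $\mvis$ (no MET) & $\ge1.96$ & $\ge1.29$\\
Full likelihood, $x_i$ known & 2.50--3.21 & 1.31--1.45\\
\quad with impact parameters & $\ge2.69$ & $\ge1.31$\\
\hline
Ceiling for any detector & 8.32 & 2.34\\
\hline
\end{tabular}
\caption{\label{t.gain}Effective luminosity $(Q/Q_\Theta)^2$ at constant purity. Ranges are lower and upper bounds. The impact parameter resolution is $30\,\mu$m.}
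\end{table}

For $\Theta$ alone, $Q_\Theta=\av G_x^2$. The best angle has $Q=\av{|G|}_x^2$, which is $0.2864$ for all $x$. The CMS requirement $|c|>c_0=0.2/\beta$ gives
\begin{equation}
Q=\frac{Q_\Theta\,(1-c_0^2)^3}{1-c_0+\frac12\av\omega_x\,c_0(1-c_0^2)} .
\end{equation}

If $x$ is known, the optimum is
\begin{equation}
Q=\big\langle|T|^2/U\big\rangle_{c,x}=\av{G^2\,\mathcal K(\omega)}_x ,
\label{e.Qopt}
\end{equation}
where, with $a^2=(2-\omega)/3\omega$,
\begin{equation}
\begin{split}
\mathcal K(\omega)&=9\int_0^1\frac{s^2c^2\,\dd c}{1+\omega P_2(c)}\\
&=\frac6\omega\Big[\frac23+a^2-a(1+a^2)\,\mathrm{arccot}\,a\Big].
\end{split}
\end{equation}
If $x$ is ignored, the optimum is $Q=Q_\Theta\,\mathcal K(\av\omega_x)$. This is the fourth row of the table, and it bounds any categorization by energy asymmetries, including that of ATLAS. It is also a lower bound on Eq.~(\ref{e.Qopt}).

The argument of Eq.~(\ref{e.CS}), applied to one $\tau$, gives $\mathcal K\ge\eta$. Hence Eq.~(\ref{e.Qopt}) is at least $\eta\av{G^2}_x$, which is $0.3657$ for all $x$. For an upper bound, note that $\mathcal K$ is convex, with $\mathcal K(\gamma)=1.184$, $\mathcal K(0)=6/5$ and $\mathcal K(-\gamma/2)=1.389$. It can exceed $6/5$ only where $\omega<0$, which requires $0.229<x<0.527$. There $G^2<0.40$. Thus $Q\le0.414$ for all $x$, and $Q\le\frac65\av{G^2}_x$ for $x>3r$. Since $\mathcal K(2/3)^2=1.318$, the constant in Eq.~(\ref{e.gain}) is within 2\% of the best possible.

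Much of the gain from $x$ is available without the MET. Using the weight $\mvis^2f\propto x_1x_2f$ in the Cauchy--Schwarz inequality gives
\begin{equation}
Q\ge\eta\,\av{xG}_x^2/\av{x^2}_x ,
\end{equation}
which is $0.324$ for all $x$. For $x>3r$ the table quotes the bound from $f$ alone.

With impact parameters, the collinear angle ceases to be optimal. Let the error on $d$ be isotropic, with standard deviation $\sigma$ per component, and let $k=\epsilon+c^2\cos\psi$. The component of $h^\perp$ normal to the pion plane, $h_n=\mathrm{Im}(e^{-i\phi}h^\perp)$, previously averaged to zero. Now it is correlated with $d_n=\mathrm{Im}\,d$. Averaging Eqs.~(\ref{e.hperp}) and (\ref{e.v}) over $\chi$, $\zeta$ and the error, we find
\begin{equation}
\av{wh_nd_n}=\frac{b^2k}{x},\qquad \av{wd_n^2}\le w_0U\Big(\frac{b^2}{x^2}+\sigma^2\Big).
\end{equation}
The second relation uses $\av{\zeta^2}=2$ and $2\av{w\sin^2\chi}_\chi\le\av w_\chi$. The in-plane contribution to $Q$ cannot decrease when data are added. The Cauchy--Schwarz inequality with the weight $xkd_n$ then shows that $Q$ increases by
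\begin{equation}
\delta Q\ge\frac{\av{b^2k^2}_{c,x}^2}{w_0^2\,\av{Uk^2(b^2+\sigma^2x^2)}_{c,x}}\ge\frac{0.023}{1+5.7\sigma^2}.
\end{equation}
The last step is for all $x$, where $\av{b^2k^2}$, $w_0\av{Uk^2b^2}$ and $w_0\av{Uk^2x^2}$ are $0.00589$, $0.00324$ and $0.0182$. This bound uses one component of $d$, and only linearly, so it understates what Eq.~(\ref{e.Lambda}) achieves.

Finally, no detector can do better than to measure the neutrinos, for which $Q$ is the mean of $|h^\perp|^2$. In the $\tau$ frame the $\rho$ has polar cosine $c^*=(2x-1-r)/(1-r)$. Boosting $H$ to this frame shows that the cosine of the angle between $h$ and the $\rho$ is $[(1+r)u^2-r]/w$. The mean of $P_2$ of this cosine, with weight $w\,\dd u$, is $\xi=0.291$. The addition theorem gives the ceiling
\begin{equation}
Q\le\tfrac23\big[1-\xi\av{P_2(c^*)}_x\big].
\label{e.ceil}
\end{equation}
At $x=1$ the neutrino direction is fixed, so Eqs.~(\ref{e.Qopt}) and (\ref{e.ceil}) must agree. Both give $0.473$.

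Relative to the CMS prescription, the full likelihood therefore gains at least a factor $2.2$ in luminosity for all $x$, and about $1.3$ for $x>3r$. In a real sample the purity varies with $x$, and a classifier will already capture part of the gain that comes from $x$. The gain~(\ref{e.gain}) over an angle alone does not rely on constant purity.

\subsection{The reach without missing energy}
We now discard the MET altogether. An on-shell $Z$ cannot produce $\mvis>m_Z$. The signal in that region has $x_1x_2>z$, with $z=m_Z^2/m_h^2=0.5322$, and this is where $G$ is largest.

Let $S_0$ be the number of $h\to\tau\tau\to\rho\rho\nu\bar\nu$ decays, with no cuts. We treat the whole region as a single value of $Y$. Its share $\mathcal N$ of the signal and its amplitude $\mu$ are given by
\begin{equation}
\begin{split}
\mathcal N&=\int_{x_1x_2>z}\frac{\dd x_1\dd x_2}{(1-r)^2}\,\big(1-\av{L_1}_c\av{L_2}_c\big),\\
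\mathcal N\mu&=\int_{x_1x_2>z}\frac{\dd x_1\dd x_2}{(1-r)^2}\,G(x_1)G(x_2).
\end{split}
\end{equation}
Both reduce to the integrals of $x_1^{j-1}x_2^{l-1}$ over the region,
\begin{equation}
\frac1l\left[\frac{1-z^j}{j}-\frac{z^l-z^j}{j-l}\right],
\end{equation}
for $j,l\in\{0,1,2\}$, with limits understood. The results are $\mathcal N=0.189$ and $\mu=0.466$. For a narrow $Z$ of any production rate, Eq.~(\ref{e.Jensen}) gives
\begin{equation}
F\ge4\mathcal NS_0\,J(\eta\mu)\ge0.115\,S_0 .
\label{e.noMET}
\end{equation}
By contrast, a fit to the $\Theta$ distribution of all $S_0$ events, with the background removed completely, has
\begin{equation}
F_\Theta=4S_0\,J(0.231)=0.108\,S_0 .
\end{equation}
The weighted analysis of one fifth of the events thus exceeds what $\Theta$ alone could reach with perfect background rejection.

In practice, off-shell $Z/\gamma^*$ production populates this region. If it lowers the purity there to $p$, then $\mathcal N\to\mathcal N/p$ and $\mu\to p\mu$. Using $J(A)\ge A^2/2$, we obtain
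\begin{equation}
F\ge2p\,\eta^2\mu^2\mathcal NS_0\ge0.106\,p\,S_0 .
\end{equation}
We have not computed $p$, which depends on the production cross sections and may be well below one. It does not depend on the MET resolution.

\section{Conclusions}
\label{s.conc}
We have solved the neutrino reconstruction problem for $h\to\tau\tau\to\rho\rho\nu\bar\nu$ at leading power in $m_\tau/m_h$. Without impact parameters, the collinear approximation is the best angle, as Ref.~\cite{Askew} conjectured, apart from a sign reversal below $x_0=0.27$. It is not the best analysis. The weight~(\ref{e.f}) increases the effective luminosity by at least $1.296$ over any fit to an angle in categories of the $\rho$ momenta, MET and jets. At constant purity the full likelihood also surpasses the prescriptions of both experiments, with the margins given in Table~\ref{t.gain}. The events with $\mvis>m_Z$ provide a level of sensitivity that poor MET resolution cannot remove.

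Our results are limited to one decay channel. They omit thresholds on individual pions, the $\pi^0$ resolution, misidentified jets and systematic errors, all of which can change the gains. For this reason they cannot be compared directly with the 36\% of Ref.~\cite{Polaris}, and we do not claim to have exceeded that figure at detector level. What we add to such methods is the optimum that they approximate, together with bounds on what they can attain. In the benchmark with $x>3r$, for example, no algorithm can improve on the CMS precision by more than a factor $1.2$ without impact parameters, or by more than $1.52$ with any detector.

\end{document}
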